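\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hcap}{\operatorname{hcap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\Square}{\mathcal{S}}
\newcommand{\ee}{\varepsilon}
\newcommand{\SLE}{\text{\tiny SLE}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\Pside}{P_{\mathrm{side}}}
\let\le\leqslant
\let\ge\geqslant

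\title{A short proof of polynomial convergence of chordal loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawler and Viklund that chordal loop-erased random walk, LERW, converges to SLE$_2$ at a polynomial rate in the capacity parametrization. The proof needs neither the asymptotics of the LERW Green's function nor bottleneck estimates for the path. The martingale observable is the random walk Poisson kernel, which we approximate directly from Koebe's theorems and Taylor's formula. To pass from driving functions to curves, we view each short piece of the path in the Loewner coordinates of a slightly earlier time, where a supermartingale inequality keeps it away from the real line.
\end{abstract}

\section{Introduction, set-up, and main results}

\subsection{Introduction}
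Erasing the cycles of a planar simple random walk in chronological order leaves a simple path, the loop-erased random walk (LERW). Lawler, Schramm, and Werner \cite{LSW04} identified its scaling limit as SLE$_2$. The chordal case was treated in \cite{Zhan} and, on more general graphs, in \cite{Suzuki,Uchiyama}; another characterization of the limiting trace was recently found in \cite{Cai}. For radial LERW, polynomial rates were obtained in \cite{BJK} for the driving function and in \cite{JV} for the curve. Lawler and Viklund \cite{LV} proved a polynomial rate for the chordal curve. In this paper we derive their theorem from classical facts. We first recall the existing arguments and then explain what replaces them.

The known proofs of such rates have three parts. One approximates a martingale observable in slit domains, deduces that the driving function is close to a Brownian motion, and finally shows that the curves are close. In \cite{LV} the observable is the probability that LERW visits a given vertex, whose sharp asymptotics are the main theorem of \cite{BLV}. The last part follows \cite{JV}. One has to exclude that the tip of the path is ever deep inside a fjord, and this is done with bottleneck and one-point estimates from \cite{LVnat} and a uniform bound on the derivative of the SLE map. The general framework of Binder and Richards \cite{BR} also controls the tip, by means of the crossing condition of \cite{KS}, and takes a rate for the observable as a hypothesis.

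We do not estimate the geometry of the tip at all. Let $\theta$ be a small time, still much larger than the distance between the driving functions, and apply the Loewner map of time $s$ to the part of the path drawn during $[s+\theta,s+2\theta]$. By time $s+\theta$ the image of the path has gained capacity, and hence height. The path is the loop-erasure of a Doob transform by a function $h$ that is nearly proportional to the height, and $1/h$ is a supermartingale for this transform. So the path is unlikely to come back close to the real line. Away from the real line the LERW and SLE maps are close, and the comparison of the curves follows. A union bound over only $1/\theta$ times suffices. We have not seen this argument before.

Our observable is the Poisson kernel of \cite{LSW04}, in the chordal normalization used in \cite{Zhan,CW}. Polynomial estimates for it and for the random walk Green's function appear in \cite{KL,BJK}. We prove what we need from the beginning, without a strong approximation or a Beurling estimate. The Green's function is handled by summing Taylor errors, as in the classical analysis of finite difference schemes. The boundary is handled by weighing an exponentially small probability of creeping along it against a polynomial lower bound, in the spirit of the box argument of \cite{BB}. The Skorokhod embedding comes from \cite{LSW04}, and expanding the observable near the target point comes from \cite{Smirnov}. One expansion covers the whole time interval, so no mesoscopic stopping times are needed at that stage.

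All the results we quote are standard. Apart from the invariance principle and basic martingale theory, they are stated in the next two subsections.

\subsection{Discrete quantities}
We use the setting of \cite{LV}. Constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ are universal unless a dependence is shown.
\begin{itemize}
\item Let $A\subset\Z^2$ be finite and simply connected. Let $\Square_x$ be the closed unit square centered at $x$, and $D_A$ the interior of $\bigcup_{x\in A}\Square_x$. The points $a,b\in\partial D_A$ are the midpoints of two distinct edges leaving $A$, and $a_+,b_+$ are the endpoints of these edges in $A$.

\item We fix a conformal map $F:D_A\to\Half$ with $F(a)=0$, $F(b)=\infty$, and put $R=4|(F^{-1})'(2i)|$. Throughout, $R$ is assumed to be sufficiently large.

\item For finite $V\subset\Z^2$, the Green's function $G_V(x,y)$ is the total weight of the walks from $x$ to $y$ in $V$, a walk of $k$ steps having weight $4^{-k}$. It is symmetric and vanishes off $V\times V$. If $S$ is simple random walk and $S_{\mathrm{exit}}$ is its first vertex outside $V$, then \cite[Theorem 4.4.4, Proposition 4.6.2]{LL}
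\begin{equation}\label{potential}
G_V(x,y)=\E^x[\mathfrak a(S_{\mathrm{exit}}-y)]-\mathfrak a(x-y),\qquad
\mathfrak a(x)=\tfrac2\pi\log|x|+k_0+O(|x|^{-2}),
\end{equation}
where $\mathfrak a$ is the potential kernel and $k_0$ is a constant.

\item Choose a walk in $A$ from $a_+$ to $b_+$ with probability proportional to its weight, and erase its loops chronologically to get $[\eta_0,\eta_1,\dots]$. Adding the half-edges at $a$ and $b$ gives a simple curve $\eta$, the \emph{LERW in $A$ from $a$ to $b$}. We parametrize it so that $F(\eta(0,t])$ has half-plane capacity $t$. (The image is asymptotically vertical at infinity, so $t$ ranges over $[0,\infty)$.) Define $t_n$ by $\eta(t_n)=\eta_n$, let $\F_n=\sigma(\eta_0,\dots,\eta_n)$, and write
\[
A_n=A\setminus\{\eta_0,\dots,\eta_n\},\quad D_n=D_A\setminus\eta(0,t_n],\quad G_n=G_{A_n},\quad h_n=G_n(\cdot,b_+).
\]

\item Cutting the walk at its last visit to $\eta_n\ne b_+$ gives the \emph{domain Markov property}. Given $\F_n$, the vertex $\eta_{n+1}$ is chosen among the neighbors $x\sim\eta_n$ with probability proportional to $h_n(x)$. The rest of the path is the loop-erasure of the \emph{$h_n$-process} started at $\eta_{n+1}$. This chain steps from $y$ to $y'\sim y$ with probability $h_n(y')/(4h_n(y))$, and at $b_+$ it terminates with the remaining probability.

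\item Let $D\ni0$ be an analytic domain, that is, the inside of an analytic Jordan curve. We write $A(N,D)$ for the largest simply connected $A\ni0$ with $D_A\subset ND$. A check denotes scaling by $1/N$; thus $\check D=N^{-1}D_A$, $\check a=N^{-1}a$, and $\check\eta=N^{-1}\eta$.
\end{itemize}

\subsection{Continuum quantities}
For a hull $K\subset\Half$ let $\rad K=\sup_K|z|$, and let $g_K:\Half\setminus K\to\Half$ be the conformal map with $g_K(z)-z\to0$ at infinity. We use the following facts from \cite[Chapters 3 and 4]{Lbook}:
\begin{gather}
|g_K(z)-z|\le3\rad K,\qquad \hcap K\le C\rad K\cdot\sup_K\Im z,\label{hull}\\
g_K(z)=z+\frac{\hcap K}{z}+O\Big(\frac{\rad K\cdot\hcap K}{|z|^2}\Big),\qquad |z|\ge2\rad K.\label{expansion}
\end{gather}
For a simple curve $\xi$ from $0$ in $\Half$ with $\hcap\xi(0,t]=t$, the maps $g_t=g_{\xi(0,t]}$ solve $\partial_tg_t=1/(g_t-U_t)$, where $U_t=g_t(\xi(t))$ is the driving function. The hull $K_{s,t}=g_s(\xi(s,t])-U_s$ has capacity $t-s$, and (see also \cite[Lemma 2.1]{LSW04})
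\begin{equation}\label{radius}
\rad K_{s,t}\asymp\sqrt{t-s}+\sup_{s\le u\le t}|U_u-U_s|.
\end{equation}
From now on $g_t$, $f_t=g_t^{-1}$, and $U_t$ refer to the curve $F\circ\eta$, and
\[
F_n=g_{t_n}\circ F-U_{t_n}:D_n\to\Half .
\]
In this normalization SLE$_2$ is driven by a standard Brownian motion $W$. It is a simple curve \cite{RS}, denoted $\gamma$, with maps $g_t^\SLE$ and $f_t^\SLE$. Then $\check\gamma=N^{-1}F^{-1}\circ\gamma$ is SLE$_2$ in $\check D$ from $\check a$ to $\check b$, parametrized in the same way as $\check\eta$.

By \emph{Koebe's estimates} we mean the one-quarter, growth, and distortion theorems \cite[Section 1.3]{Pom}. For a conformal map $\varphi$ of $\Half$, they say in particular that $\Im\zeta\,|\varphi'(\zeta)|$ is within a factor $2$ of $\dist(\varphi(\zeta),\partial\varphi(\Half))$, and that its logarithm is $2$-Lipschitz for the hyperbolic metric $|d\zeta|/\Im\zeta$.

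Finally we need \emph{Skorokhod's embedding} \cite[Appendix I]{HH}: if $X$ is bounded with mean zero, there is a randomized stopping time $\tau$ such that $W_\tau$ has the law of $X$, $\E\tau=\E X^2$, and $\E\tau^2\le C\,\E X^4$.

\subsection{Main results}
For curves on $[0,1]$, the distance used in \cite{LV} is
\[
\rho(\gamma^1,\gamma^2)=\inf_\psi\Big[\sup_t|\psi(t)-t|+\sup_t|\gamma^2(\psi(t))-\gamma^1(t)|\Big],
\]
where $\psi$ runs over the increasing homeomorphisms of $[0,1]$. It is at most the supremum distance. The following is the main theorem of \cite{LV}.

\begin{thm}\label{main}
There exist $p_0\in(0,1)$ and $q>0$ with the following property. For every analytic domain $D\ni0$ and distinct $a',b'\in\partial D$ there is $N_0<\infty$ such that the following holds for $N\ge N_0$ and $p\in(p_0,1]$. Let $A=A(N,D)$, let $a,b$ be boundary edges nearest to $Na',Nb'$, and suppose that $F$ is chosen with $R\ge N^p$. Then the scaled LERW $\check\eta(t)$, $0\le t\le1$, can be coupled with a chordal SLE$_2$ path $\check\gamma(t)$, $0\le t\le 1$, in $\check D$ from $\check a$ to $\check b$ so that
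\[
\Prob\{\rho(\check\eta,\check\gamma)>R^{-q}\}<R^{-q}.
\]
\end{thm}

We deduce it from a statement in the half-plane.

\begin{thm}\label{half}
Let $q_0=10^{-6}$. If $R$ is sufficiently large and $|A|\le R^3$, then $\eta$ and $\gamma$ can be coupled so that
\[
\Prob\Big\{\sup_{0\le t\le1}|F(\eta(t))-\gamma(t)|>R^{-q_0}\Big\}\le R^{-q_0}.
\]
\end{thm}

Some comments are in order.
\begin{itemize}
\item Theorem~\ref{half} assumes no regularity of $\partial D_A$. Smoothness of $D$ enters only in Lemma~\ref{holder}.
\item In Theorem~\ref{main}, $q$ does not depend on $p$, and the bound holds for the supremum distance. The exponents are chosen for convenience and are far from optimal.
\item The coupling is built one lattice step at a time. At each step the future of the LERW has its usual conditional law, and the unused part of $W$ is independent of the joint past.
\end{itemize}

\section{Random walk in slit domains}\label{sec:walk}
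In this section $\Omega$ is $D_A$ or one of the slit domains $D_n$. We write $V=\Omega\cap\Z^2$, $G=G_V$, and $d(z)=\dist(z,\partial\Omega)$. Simple random walk $S$ moves along the edges and is stopped when it meets $\partial\Omega$. This happens during step number $T$, either at a vertex of the slit or at the midpoint of an edge leaving $A$, and $S_T$ denotes that boundary point (prime end).

A \emph{step} is an edge or half-edge that $S$ can traverse. On a step joining two points of $V$ we have $d\ge1/2$. On a final step we have $d\ge\min\{s,1/2\}$ at distance $s$ from its end. Hence
\begin{equation}\label{step}
\int_e d(z)^{-1/2}\,|dz|\le C\qquad\text{for every step }e.
\end{equation}
If $\Phi$ maps $\Omega$ conformally onto the unit disk with $\Phi(w)=0$, then
\begin{equation}\label{koebe}
|\Phi'(z)|\le4\,[d(z)\,d(w)]^{-1/2}.
\end{equation}
Indeed, with $\zeta=\Phi(z)$ and $\varphi=\Phi^{-1}$, Koebe's estimates give $d(z)\le2(1-|\zeta|)|\varphi'(\zeta)|$ and $d(w)\le|\varphi'(0)|\le8|\varphi'(\zeta)|/(1-|\zeta|)$, and we multiply the two bounds.

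\subsection{The Green's function}

\begin{lemma}\label{taylor}
Let $f$ be harmonic in $\Omega$ with $|\nabla f|\le d^{-1/2}$. For every $x\in V$ and every stopping time $\sigma\le T$, we have $|\E^xf(S_\sigma)-f(x)|\le C$.
\end{lemma}

\begin{proof}
For $z\in V$ we have
\[
|\E^zf(S_1)-f(z)|\le C\,d(z)^{-5/2}.
\]
If $d(z)\le4$ this follows from \eqref{step}. Otherwise it is Taylor's formula: the terms of order one and two average to zero, and the third derivatives of $f$ near $z$ are $O(d(z)^{-5/2})$.

Let $\lambda\ge1$ and start the walk at a point with $d\le\lambda$. By the invariance principle, with probability at least $c$ it surrounds the disk of radius $\lambda$ about that point within $C\lambda^2$ steps. It has then been stopped, because the complement of $\Omega$ is connected and unbounded. By the strong Markov property, the expected number of visits to $\{d\le\lambda\}$ before $T$ is therefore at most $C\lambda^2$, from any starting point. The total error is at most $C\sum_{k\ge0}2^{2k}2^{-5k/2}$.
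\end{proof}

Since $d\le C|A|^{1/2}$, the last paragraph also gives the crude bound
\begin{equation}\label{crude}
G\le C|A|.
\end{equation}
Let $G_\Omega(z,w)=-\log|\Phi(z)|$ be the continuum Green's function. It is conformally invariant, and
\begin{equation}\label{greenH}
G_\Half(\zeta,\zeta')=\frac12\log\Big(1+\frac{4\Im\zeta\,\Im\zeta'}{|\zeta-\zeta'|^2}\Big).
\end{equation}

\begin{lemma}\label{green}
For distinct $z,w\in V$, we have $G(z,w)=\frac2\pi G_\Omega(z,w)+O\big(d(w)^{-1/2}+|z-w|^{-2}\big)$.
\end{lemma}

\begin{proof}
The function $f(z)=G_\Omega(z,w)+\log|z-w|$ is harmonic in all of $\Omega$. If $|z-w|\ge d(w)/2$, then $d(z)\le3|z-w|$, and $|\Phi(z)|\ge c$ by Koebe's estimates. So \eqref{koebe} gives $|\nabla f(z)|\le C[d(z)d(w)]^{-1/2}$ there. By the maximum principle for $\nabla f$, the same bound holds when $|z-w|<d(w)/2$. Lemma~\ref{taylor} now yields
\[
G_\Omega(z,w)=\E^z\log|S_T-w|-\log|z-w|+O(d(w)^{-1/2}).
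\]
Compare this with \eqref{potential}, noting that $|S_{\mathrm{exit}}-S_T|\le1/2$ and that both points are at distance at least $d(w)$ from $w$.
\end{proof}

\subsection{Leaving the boundary}
Call a conformal map $\Psi:\Omega\to\Half$ a \emph{chart} if $|(\Psi^{-1})'(i)|\asymp R$. Applying \eqref{koebe} to $(\Psi-i)/(\Psi+i)$, we get
\begin{equation}\label{chart}
|\Psi'|\le C\,|\Psi+i|^2\,(Rd)^{-1/2}.
\end{equation}
We will use two further properties of charts. The first follows from \eqref{chart} and \eqref{step}, and the second from Koebe's estimates.
\begin{enumerate}
\item[(C1)] The image of every step has spherical length $O(R^{-1/2})$.
\item[(C2)] If $|\zeta|\le2$, the preimage of the disk with center $\zeta$ and radius $\frac12\Im\zeta$ contains the disk with center $\Psi^{-1}(\zeta)$ and radius $cR(\Im\zeta)^2$.
\end{enumerate}
For the rest of the section we set
\[
\delta=R^{-1/8},\qquad r=\delta^{1/3}.
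\]
The next lemma says that a walk that starts near the boundary and survives moves into the domain before it moves far along the boundary.

\begin{lemma}\label{creep}
Suppose $|A|\le R^4$. Let $\Psi=u+iv$ be a chart and let $x\in V$ satisfy $|\Psi(x)|<\delta$. Let $\sigma$ be the minimum of $T$ and the first time the walk is outside the box $\{|u|<3r,\ v<\delta\}$. Put
\[
\Ptop=\Prob^x\{\sigma<T,\ v(S_\sigma)\ge\delta\},\qquad
\Pside=\Prob^x\{\sigma<T,\ v(S_\sigma)<\delta\}.
\]
Then $\Pside\le R^{-10}\Ptop$.
\end{lemma}

\begin{proof}
For real $m$ with $|m|\le1$, consider the harmonic function
\[
f_m=\Im\frac{-\delta}{\Psi-m+i\delta}=\frac{\delta(v+\delta)}{(u-m)^2+(v+\delta)^2}.
\]
It satisfies $0\le f_m\le1$, and $f_m\le3\delta^2/(u-m)^2$ where $v\le2\delta$. By \eqref{chart}, $|\nabla f_m|\le C\delta^{-1}(Rd)^{-1/2}=C\delta^3d^{-1/2}$. So Lemma~\ref{taylor} gives, for every stopping time $\tau\le T$,
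\begin{equation}\label{test}
\E f_m(S_\tau)=f_m(S_0)+O(\delta^3).
\end{equation}
Say that the walk \emph{creeps} as long as it has not been stopped and all its vertices satisfy $v<\delta$. Let $P$ be the probability that the walk from $x$ creeps to $\{|u|\ge r\}$.

\emph{Step 1: $\Pside\le e^{-cr/\delta}P$.} Start the walk at a vertex with $v<\delta$ and $|u|\le3r$, and let $m$ be the value of $u$ there, so that $f_m(S_0)\ge1/2$. Run it until it ceases to creep or has crept to $\{|u-m|\ge4\delta\}$. In the second case $f_m\le3/16$, so by \eqref{test} that case has probability at most $2/3$. By (C1), such a trial changes $u$ by at most $5\delta$. Creeping from $|u|\le2r$ to $|u|\ge3r$ thus requires $\lfloor r/(5\delta)\rfloor$ consecutive successes, and the claim follows from the strong Markov property.

\emph{Step 2: $P\le R^5G(x,w)$, where $w$ is a vertex nearest to $\Psi^{-1}(i)$.} Fix a path $\Gamma$ that creeps from $x$ until it first reaches $\{|u|\ge r\}$. By symmetry suppose that it ends with $u\ge r$, and take $m=r/2$. We claim that the walk from $w$ either visits a vertex of $\Gamma$ or reaches the set
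\[
E=\{v\le2\delta,\ |u-m|\ge r/4\}
\]
(including its boundary points) by time $T$. Indeed, if it avoids $E$, then by (C1) the image of its final part crosses the rectangle $[r/8,7r/8]\times[0,3\delta/2]$ from top to bottom. The image of $\Gamma$ crosses the same rectangle from left to right. So the two lattice paths meet, and therefore share a vertex.

Now $f_m(w)\ge c\delta$, whereas $f_m\le48\,\delta^{4/3}$ on $E$. By \eqref{test}, the walk from $w$ visits $\Gamma$ with probability at least $c\delta$. Hence $\sum_{y\in\Gamma}G(y,w)\ge c\delta$, and as $|A|\le R^4$, some vertex of $\Gamma$ has $G(y,w)\ge R^{-5}$. This is true of every such $\Gamma$. Since $G(S_k,w)$ is a nonnegative supermartingale, the maximal inequality gives $P\le R^5G(x,w)$.

Finally, $w$ is outside the box, so optional stopping and \eqref{crude} give $G(x,w)\le CR^4(\Ptop+\Pside)$. Altogether $\Pside\le CR^9e^{-cr/\delta}(\Ptop+\Pside)$, and $r/\delta=R^{1/12}$.
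\end{proof}

By (C1), each exit point $y$ counted in $\Ptop$, called a \emph{top point}, satisfies
\begin{equation}\label{top}
\Im\Psi(y)=\delta\,(1+O(r)),\qquad|\Psi(y)|\le4r.
\end{equation}
The second bound holds along the whole walk up to time $\sigma$.

\subsection{The Poisson kernel}
We now apply Lemma~\ref{creep} at $b$ and at the tip of the slit.

\begin{prop}\label{poisson}
Suppose $|A|\le R^4$. There is $\beta>0$, depending only on $A,b,F$, such that the following holds whenever $\rad F(\eta(0,t_n])\le1/100$.
\begin{enumerate}
\item[$(i)$] The map $F_n$ is a chart of $D_n$.
\item[$(ii)$] If $y\in A_n$ and $|F_n(y)|\le1$, then $h_n(y)=\beta\,[(1+O(r))\Im F_n(y)+O(\delta^2)]$.
\item[$(iii)$] If $z\in A$, $|F(z)-i|\le2/3$, and $x\sim\eta_n$, then
\[
\frac{\pi\beta}4\,G_n(x,z)=h_n(x)\Big[\Im\frac{-1}{F_n(z)}+O(r)\Big].
\]
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$ By \eqref{hull}, $|U_t|\le4/100$ for $t\le t_n$, and $|F_n-F|\le1/10$ on $D_n$. By Cauchy's estimate, $F\circ F_n^{-1}$ has derivative within $1/10$ of $1$ at $i$, and its value there is within $1/10$ of $i$. The claim follows from Koebe's estimates for $F^{-1}$.

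$(ii)$ Apply Lemma~\ref{creep} in $D_A$ with the chart $\Psi=-1/F$ and $x=b_+$. This is allowed, since $|\Psi(b_+)|=O(R^{-1/2})$ by (C1). Put $\beta=\frac4\pi\delta\Ptop$, which is positive because $A$ is connected. Up to time $\sigma$ the walk stays in $\{|F|\ge1/(4r)\}$, so it meets neither the slit nor $y$. Thus
\[
h_n(y)=G_n(b_+,y)=\E^{b_+}[G_n(S_\sigma,y);\ \sigma<T].
\]
Let $y'$ be a top point. By \eqref{top}, $\Im F(y')/|F(y')|^2=\delta(1+O(r))$. We have $F_n(y')=F(y')+O(1)$. Also $\Im F_n(y')=(1+O(r))\Im F(y')$, since $\partial_t\log\Im g_t=-|g_t-U_t|^{-2}$. So \eqref{greenH} gives
\[
G_{D_n}(y,y')=2\delta\,(1+O(r))\Im F_n(y).
\]
By (C2), the distances from $y'$ to $y$ and to $\partial D_n$ are at least $cR\delta^2=c\delta^{-6}$. Lemma~\ref{green} with $w=y'$ therefore gives
\[
G_n(y',y)=\tfrac4\pi\delta\,\big[(1+O(r))\Im F_n(y)+O(\delta^2)\big].
\]
By Lemma~\ref{creep} and \eqref{crude}, the other exit points contribute $O(R^{-6}\Ptop)=O(\beta\delta^2)$.

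$(iii)$ If $x\notin A_n$ both sides vanish. Otherwise $|F_n(x)|=O(R^{-1/2})$ by (C1), and we apply Lemma~\ref{creep} in $D_n$ with $\Psi=F_n$. Both $h_n$ and $G_n(\cdot,z)$ are discrete harmonic in the box. By $(ii)$, $h_n$ equals $\beta\delta(1+O(r))$ at top points and is $O(\beta)$ at the other exit points. Hence, with the present value of $\Ptop$,
\[
h_n(x)=\Ptop\,\beta\delta\,(1+O(r)).
\]
Next, $|F_n(z)-i|\le4/5$, so by (C2) the point $z$ is at distance at least $cR$ from $\partial D_n$ and from every top point $y$. Lemma~\ref{green}, \eqref{greenH}, and \eqref{top} give $G_n(y,z)=\frac4\pi\delta\,[\Im(-1/F_n(z))+O(r)]$. The other exit points are negligible as before, so
\[
G_n(x,z)=\Ptop\,\tfrac4\pi\delta\,\big[\Im(-1/F_n(z))+O(r)\big].
\]
The last two displays prove $(iii)$.
\end{proof}

\section{Coupling the Loewner processes}
From here on we assume $|A|\le R^3$, and we put
\[
\Lambda=R^{1/100},\qquad \ee=\Lambda^{-1/2},\qquad L=\log R,\qquad
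n_*=\min\{n:\ t_n\ge2\text{ or }|U_{t_n}|\ge L\}.
\]
The plan is to observe the path from distance $\Lambda$. From there the whole curve up to step $n_*$ looks small, and two values of the Poisson kernel show that $U_t$ and $U_t^2-t$ are uniformly close to martingales. A quantitative form of L\'evy's characterization then produces the Brownian motion.

\subsection{Two martingales}

\begin{lemma}\label{mart}
There are $\beta'>0$ and $(\F_n)$-martingales $X,Y$, stopped at $n_*$ and with $X_0=Y_0=0$, such that the following holds for $n\le n_*$.
\begin{enumerate}
\item[$(i)$] If the $F_n$-image of a step of $D_n$ meets $\{|z|\le1\}$, it has diameter $O(1/\Lambda)$. The length of $[t_n,t_{n+1}]$ and the oscillation of $U$ on it are $O(1/\Lambda)$, and the same is true for $[0,t_0]$.
\item[$(ii)$] If $y\in A_n$ and $|F_n(y)|\le1$, then $h_n(y)=\beta'\,[\Im F_n(y)+O(1/\Lambda)]$.
\item[$(iii)$] We have $X_n=U_{t_n}+O(L^3/\Lambda)$ and $Y_n=U_{t_n}^2-t_n+O(L^3/\Lambda)$.
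\end{enumerate}
\end{lemma}

\begin{proof}
We use Proposition~\ref{poisson} with $F/\Lambda$ in place of $F$, which replaces $F_n$ by $F_n/\Lambda$. By Koebe's estimates, $R$ is replaced by $\tilde R\ge R\Lambda^{-2}\ge R^{0.9}$. So $|A|\le\tilde R^4$, and the corresponding value of $r$ is at most $\Lambda^{-3}$. The proposition applies as long as $\rad F(\eta(0,t_n])\le\Lambda/100$.

We check this condition and $(i)$ together, by induction on $n$. The claim about $[0,t_0]$ follows from (C1) for the chart $F$ and \eqref{radius}. Let $n\le n_*$ and suppose $(i)$ holds for the earlier intervals. Then $t_n\le3$ and $|U|\le L+1$ on $[0,t_n]$, so the radius is $O(L)$ by \eqref{radius}. In particular $\eta_n\ne b_+$, as $|F(b_+)|\ge cR^{1/2}$. Property (C1) for the chart $F_n/\Lambda$ gives the first assertion of $(i)$. Applying it to the edge $[\eta_n,\eta_{n+1}]$ and using \eqref{radius} gives the second. Part $(ii)$ now follows from Proposition~\ref{poisson}$(ii)$, with $\beta'=\beta/\Lambda$.

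For $(iii)$, let $\vartheta\in\{\pi/3,\pi/2\}$ and let $z$ be a vertex nearest to $F^{-1}(\Lambda e^{i\vartheta})$. Then $F(z)/\Lambda=e^{i\vartheta}+O(1/\tilde R)$, which is within $2/3$ of $i$. Define
\[
M_n=\frac{\sum_{x\sim\eta_n}G_n(x,z)}{\sum_{x\sim\eta_n}h_n(x)},\qquad n\le n_*.
\]
Let $n<n_*$. For $y\in A_{n+1}$ we have
\[
\frac14\sum_{x\sim\eta_{n+1}}G_{n+1}(x,y)=\frac{G_n(\eta_{n+1},y)}{G_n(\eta_{n+1},\eta_{n+1})},
\]
both sides being the probability that the walk from $y$ reaches $\eta_{n+1}$ before leaving $A_n$. Taking $y=z$ and $y=b_+$ shows that $M_{n+1}=G_n(\eta_{n+1},z)/h_n(\eta_{n+1})$. By Proposition~\ref{poisson}$(iii)$, a neighbor $x$ of $\eta_n$ with $h_n(x)=0$ also has $G_n(x,z)=0$. The domain Markov property therefore gives $\E[M_{n+1}\mid\F_n]=M_n$.

Write $t=t_n$ and $U=U_{t_n}$. By \eqref{expansion},
\[
\frac{F_n(z)}\Lambda=e^{i\vartheta}-\frac U\Lambda+\frac{t\,e^{-i\vartheta}}{\Lambda^2}+O\Big(\frac L{\Lambda^3}\Big).
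\]
Inverting this and using Proposition~\ref{poisson}$(iii)$, we obtain
\[
\frac{\pi\beta}4M_n=\sin\vartheta+\frac U\Lambda\sin2\vartheta+\frac{U^2-t}{\Lambda^2}\sin3\vartheta+O\Big(\frac{L^3}{\Lambda^3}\Big).
\]
For $\vartheta=\pi/3$ the third term vanishes, and for $\vartheta=\pi/2$ the second does. So affine functions of these two martingales satisfy $(iii)$. Their initial values are deterministic and $O(L^3/\Lambda)$, and we subtract them.
\end{proof}

\subsection{The Brownian motion}
We write $\Delta X_k=X_k-X_{k-1}$, and similarly for other sequences.

\begin{lemma}\label{levy}
Let $X_n,Y_n$, $0\le n\le m$, be martingales on a finite filtered probability space with $X_0=Y_0=0$. Let $0\le t_0\le\dots\le t_m\le3$ be adapted. Suppose $\ee\le1$ and, for all $n$,
\[
|\Delta X_n|\le\ee,\qquad\Delta t_n\le\ee,\qquad|X_n^2-t_n-Y_n|\le\ee.
\]
Then this space can be coupled with a standard Brownian motion $W$ so that
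\[
\Prob\Big\{\max_n|X_n-W_{t_n}|>\ee^{1/10}\Big\}\le C\ee^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Q_n=\sum_{k\le n}(\Delta X_k)^2$, so that $\E Q_m=\E X_m^2\le4$. We first show that $J_n=Q_n-t_n$ is small. The martingale $Z=Q-X^2+Y$ starts at $0$, and $|Z_k-J_k|\le\ee$ and $|\Delta J_k|\le\ee$. We have
\[
\E[Z_mJ_m]=\E\sum_kZ_k\Delta J_k,\qquad J_m^2\ge\sum_k(J_k+J_{k-1})\Delta J_k.
\]
Since $Z_m^2=(Z_m-J_m)^2+2Z_mJ_m-J_m^2$, it follows that
\[
\E Z_m^2\le\ee^2+\E\sum_k(2Z_k-J_k-J_{k-1})\Delta J_k\le\ee^2+3\ee\,\E[Q_m+t_m]\le C\ee.
\]
By Doob's inequality, $\E\max_n(Q_n-t_n)^2\le C\ee$.

We build the coupling step by step, starting from $\tau_0=0$. Given the past, use Skorokhod's embedding to choose $\tau_n\ge\tau_{n-1}$ such that $W_{\tau_n}-W_{\tau_{n-1}}$ has the conditional law of $\Delta X_n$. Then sample step $n$ of the finite space conditionally on $\Delta X_n$ taking this value. Thus $X_n=W_{\tau_n}$, and $\tau_n-Q_n$ is a martingale in the joint filtration. Its variance is at most $C\sum_k\E(\Delta X_k)^4\le C\ee^2$. By Doob's and Chebyshev's inequalities, $\max_n|\tau_n-t_n|\le\ee^{1/4}$ outside an event of probability $C\ee^{1/2}$. Outside another such event, $W$ oscillates by at most $\ee^{1/10}$ on every subinterval of $[0,4]$ of length $\ee^{1/4}$.
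\end{proof}

\begin{prop}\label{driving}
The LERW can be coupled with $W$ so that, outside an event of probability $O(\ee^{1/2})$, we have $t_{n_*}\ge2$ and $\sup_{t\le2}|U_t-W_t|\le3\ee^{1/10}$.
\end{prop}

\begin{proof}
Since $L^4/\Lambda=o(\ee)$, Lemma~\ref{mart} shows that Lemma~\ref{levy} applies to $X$, $Y$, and $t_{n\wedge n_*}$, with $m=|A|$. By Lemma~\ref{mart}$(i)$ and $(iii)$ and the modulus of continuity of $W$, we get $|U_t-W_t|\le3\ee^{1/10}$ for all $t\le t_{n_*}$, outside an event of probability $O(\ee^{1/2})$. We may also assume that $|W|\le L/2$ on $[0,3]$, as this fails with probability $O(e^{-cL^2})$. Then $|U_{t_{n_*}}|<L$, which forces $t_{n_*}\ge2$.
\end{proof}

\section{Coupling the paths}
We now show that the curves are close in the coupling of Proposition~\ref{driving}. Let $\theta$ be the reciprocal of an integer with $\theta\asymp\ee^{1/50}$, and write $\ball_\lambda=\{z\in\Half:|z|\le\lambda\}$.

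\subsection{Regularity estimates}
The first two lemmas are known, and we include their short proofs. The first is the chordal estimate of \cite[Section 2.3]{JV} and \cite{JVRW}. The second uses a martingale from \cite[Section 3]{RS}.

\begin{lemma}\label{compare}
If $s\le1$ and $|U-W|\le\ee'$ on $[0,s]$, then $|f_s(z)-f_s^\SLE(z)|\le2\ee'/\Im z$ for $0<\Im z\le1$.
\end{lemma}

\begin{proof}
The path $z_t=g_{s-t}(f_s(z))$ runs from $z$ to $f_s(z)$ and solves $\dot z_t=-1/(z_t-U_{s-t})$. Its imaginary part satisfies $\partial_t\log y_t=|z_t-U_{s-t}|^{-2}$, so $y_s^2\le y_0^2+2s\le3$. Define $\tilde z_t,\tilde y_t$ in the same way from $W$. Subtracting the two equations gives, for almost every $t$,
\[
\partial_t\log\big(|z_t-\tilde z_t|+\ee'\big)\le\frac1{|z_t-U_{s-t}|\,|\tilde z_t-W_{s-t}|}\le\frac12\,\partial_t\log(y_t\tilde y_t).
\]
Integrate over $[0,s]$.
\end{proof}

\begin{lemma}\label{sle}
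For all $s\ge0$ and $\lambda>0$, we have $\E\big[(\diam f_s^\SLE(W_s+\ball_\lambda))^{21/8}\big]\le C\lambda^{21/8}$.
\end{lemma}

\begin{proof}
By time reversal, the map $z\mapsto f_s^\SLE(W_s+z)-W_s$ has the law of $z\mapsto Z_s$, where $dZ_t=-dt/Z_t-dB_t$, $Z_0=z$, and $B$ is a standard Brownian motion. Write $y=\Im z$ and $Z_t'=\partial_zZ_t$. Then
\[
d\log Z_t'=\frac{dt}{Z_t^2},\qquad d\log\Im Z_t=\frac{dt}{|Z_t|^2},\qquad d\log Z_t=-\frac{3\,dt}{2Z_t^2}-\frac{dB_t}{Z_t}.
\]
By It\^o's formula, $|Z_t'|^{27/16}(\Im Z_t)^{-9/16}|Z_t|^{3/2}$ is a positive local martingale. It is at least $y^{15/16}|Z_t'|^{21/8}$, because $|Z_t|\ge\Im Z_t\ge y|Z_t'|$. Hence
\[
\E\big[(y|Z_s'|)^{21/8}\big]\le y^{9/8}|z|^{3/2}.
\]
For $j\ge1$, cover the part of $\ball_\lambda$ with $2^{-j}\lambda\le y\le2^{1-j}\lambda$ by a row of $2^{j+1}$ squares of side $2^{-j}\lambda$. Let $m_j$ be the largest diameter of the image of a square in this row. By Koebe's estimates and the last display, $\E m_j^{21/8}\le C\,2^{j}\,2^{-9j/8}\lambda^{21/8}$. The image of $\ball_\lambda$ has diameter at most $C\sum_jm_j$, and Minkowski's inequality finishes the proof.
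\end{proof}

The next lemma is the only regularity estimate we need for LERW.

\begin{lemma}\label{return}
Let $E_n$ be the event that there are $k\ge j>n$ with
\[
|F_n(\eta_j)|\le1,\quad|F_n(\eta_k)|\le1,\qquad\Im F_n(\eta_j)\ge\theta,\quad\Im F_n(\eta_k)\le2\theta^3.
\]
On $\{n\le n_*\}$ we have $\Prob(E_n\mid\F_n)\le6\theta^2$.
\end{lemma}

\begin{proof}
On $E_n$, Lemma~\ref{mart}$(ii)$ gives $h_n(\eta_j)\ge\beta'\theta/2$ and $h_n(\eta_k)\le3\beta'\theta^3$. The vertices of a loop-erasure are visited in the same order by the walk being erased. So the $h_n$-process enters $\{h_n\le3\beta'\theta^3\}$ after its first visit to $\{h_n\ge\beta'\theta/2\}$. It is immediate from the transition probabilities that $1/h_n$ is a nonnegative supermartingale for this process (set it to $0$ after termination). Apply the maximal inequality from the time of that first visit.
\end{proof}

Finally, to return from $\Half$ to $\check D$ we use the following deterministic lemma. It is proved in Section~\ref{sec:holder}.

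\begin{lemma}\label{holder}
There is a universal $\alpha\in(0,1]$ such that the following holds. For each analytic $D\ni0$ there is $C_D<\infty$ such that, if $N\ge C_D$ and $A=A(N,D)$, then $\varphi=N^{-1}F^{-1}$ satisfies
\[
|\varphi(\zeta)-\varphi(\zeta')|\le C_D\,(N/R)\,|\zeta-\zeta'|^\alpha,\qquad\zeta,\zeta'\in\overline\Half.
\]
\end{lemma}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{half}]
Let $\lambda=\theta^{4/9}$. For $s\in\{0,\theta,2\theta,\dots,1-2\theta\}$, let $n(s)$ be the first $n$ with $t_n\ge s$. In the coupling of Proposition~\ref{driving}, the following statements hold for all these $s$ outside an event of probability $O(\theta^{1/30})$.
\begin{enumerate}
\item[(a)] We have $t_{n_*}\ge2$, and $|U-W|\le C\theta^5$ on $[0,2]$.
\item[(b)] The sets $g_s(F(\eta(s,s+2\theta]))$ and $g_s^\SLE(\gamma(s,s+2\theta])$ lie in $W_s+\ball_\lambda$. The set $F_{n(s)}(\eta(t_{n(s)},s+2\theta])$ lies in $\ball_\lambda$.
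\item[(c)] We have $\diam f_s^\SLE(W_s+\ball_\lambda)\le\theta^{1/30}$.
\item[(d)] The event $E_{n(s)}$ does not occur.
\end{enumerate}
Indeed, (a) is Proposition~\ref{driving}. Statement (b) follows from (a) and \eqref{radius}, since with probability $1-O(\theta)$ the oscillation of $W$ on each $[s,s+2\theta]$ is at most $\theta^{0.49}$. By Lemma~\ref{sle}, (c) fails with probability at most $C\theta^{-1}(\lambda\theta^{-1/30})^{21/8}=O(\theta^{0.07})$. By Lemma~\ref{return}, the probability that (a) holds and (d) fails is at most $6\theta$.

Assume (a)--(d), fix $s$, and write $n=n(s)$. By Lemma~\ref{mart}$(i)$, each edge of $\eta$ up to time $2$ takes time at most $\ee$, so $s\le t_n\le s+\ee$. By the same lemma and (b), each edge used during $(t_n,s+2\theta]$ has an $F_n$-image of diameter at most $\ee$, and $\ee\le\theta^3$.

The hull $F_n(\eta(t_n,s+\theta/2])$ has capacity at least $\theta/3$ and radius at most $\lambda$. By \eqref{hull} it reaches height $c\theta/\lambda\ge2\theta$. So there is $j>n$ with $t_j\le s+\theta$ and $\Im F_n(\eta_j)\ge\theta$.

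Let $t\in[s+\theta,s+2\theta]$, and let $k\ge j$ be the first index with $t_k\ge t$. By (d), $\Im F_n(\eta_k)>2\theta^3$, and so $\Im F_n(\eta(t))\ge\theta^3$. Imaginary parts decrease along the Loewner flow and $s\le t_n$. Hence the point $\zeta=g_s(F(\eta(t)))$ has $\Im\zeta\ge\theta^3$. By (b), both $f_s^\SLE(\zeta)$ and $\gamma(t)$ belong to $f_s^\SLE(W_s+\ball_\lambda)$. Lemma~\ref{compare}, (a), and (c) now give
\[
|F(\eta(t))-\gamma(t)|\le|f_s(\zeta)-f_s^\SLE(\zeta)|+|f_s^\SLE(\zeta)-\gamma(t)|\le C\theta^2+\theta^{1/30}.
\]
This covers all $t\in[\theta,1]$. For $t\le\theta$, both curves are within $\lambda$ of the origin, by (b) with $s=0$. Since $\theta^{1/30}\asymp R^{-1/300000}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define $p_0$ by $1/p_0=1+\alpha q_0/2$, and let $q=\alpha q_0/3$. Let $R\ge N^p$ with $p>p_0$. For $N$ large, depending only on $D$, the number $R$ is large and $|A|\le C_DN^2\le R^3$, so Theorem~\ref{half} applies. Moreover $N/R\le R^{\alpha q_0/2}$. By Lemma~\ref{holder}, outside an event of probability at most $R^{-q_0}<R^{-q}$,
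\[
\rho(\check\eta,\check\gamma)\le\sup_{t\le1}|\varphi(F(\eta(t)))-\varphi(\gamma(t))|\le C_DR^{-\alpha q_0/2}\le R^{-q}.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{holder}}\label{sec:holder}
We use the classical link between H\"older continuity and the growth of the hyperbolic metric \cite{BP}. Let $d$ be the distance to $\partial D_A$, and let $\dist_{\mathrm{hyp}}$ denote hyperbolic distance. We first show that, with a universal $\alpha\in(0,1]$,
\begin{equation}\label{hyp}
d(z)/N\le C_D\exp\{-\alpha\dist_{\mathrm{hyp}}(0,z)\},\qquad z\in D_A.
\end{equation}

Let $\nu$ be the signed distance to $\partial(ND)$, positive inside. A square that shares a side with a square of $A$ and lies in $N\overline D$ belongs to $A$. Otherwise, adding it and filling any holes would contradict the maximality of $A$. Thus $\nu\le2$ on $\partial D_A$, and so $d\ge\nu-2$ on $D_A$. Since $\partial D$ is smooth, there is $c_D>0$ with the following property: if $|\nu(x)|\le c_DN$, then for some $e\in\{\pm1,\pm i\}$ the derivative of $\nu$ in direction $e$ is at least $1/2$ within distance $2c_DN$ of $x$.

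Let $z\in D_A\cap\Square_x$ with $x\in A$. Move from $z$ straight to $x$. If $\nu(x)\le c_DN$, continue in direction $e$ for a distance $\lfloor c_DN\rfloor$. As $\nu$ increases in this direction, the squares we pass through lie in $N\overline D$, and so belong to $A$. At distance $s$ along the first segment we have $d\ge s/2$. At distance $s$ along the second we have $d\ge\max\{1/2,\,s/2-2\}$. Therefore at arclength $s$ along the whole path, $d\ge cs$. Also $d\ge d(z)-s$, so $d\ge c\,(s+d(z))$ with a universal $c$. The hyperbolic density is at most $2/d$, so the path has hyperbolic length at most $C\log(N/d(z))+C_D$.

The path ends at a point with $\nu\ge c_DN/3$. Fix a subdomain $D'\ni0$ with compact closure in $D$ that contains all points of $D$ at distance at least $c_D/3$ from $\partial D$. For large $N$ we have $\nu>2$ on $ND'$, so $ND'\subset D_A$. By domain monotonicity, the end of the path is within hyperbolic distance $C_D$ of $0$. This proves \eqref{hyp}.

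By \eqref{hyp} and Koebe's estimates,
\[
\Im\zeta\,|\varphi'(\zeta)|\le C_D\exp\{-\alpha\dist_{\mathrm{hyp}}(F(0),\zeta)\},\qquad\zeta\in\Half.
\]
At $\zeta=2i$ the left side equals $R/(2N)$. Multiply the inequalities at $\zeta$ and at $2i$, and use the triangle inequality together with $\dist_{\mathrm{hyp}}(2i,\zeta)\ge\log(2/\Im\zeta)$. This gives
\[
|\varphi'(\zeta)|\le C_D\,(N/R)\,(\Im\zeta)^{\alpha-1}.
\]
With $l=|\zeta-\zeta'|$, integrating along the polygonal path through $\zeta$, $\zeta+il$, $\zeta'+il$, $\zeta'$ proves the lemma.\qed

\end{document}
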